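\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\S{\mathcal S}
\def\SS{\mathcal{SS}}
\def\SP{\mathrm{SP}_{1,w}}

\begin{document}

\title[Compact products of strictly singular operators]
{Compact products of strictly singular operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Androulakis, Dodos, Sirotkin and Troitsky proved that long enough products
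of $\S_\xi$-strictly singular operators are compact when the underlying
space has finitely many classes of weakly null Schreier spreading sequences.
In this note we obtain all parts of their theorem from one short argument,
valid for real and complex scalars. Neither Rosenthal's $\ell_1$ theorem nor
the theory of spreading models is assumed. We quote only the classical Ramsey
theorem and the selection of basic subsequences.
\end{abstract}

\maketitle

\section{Introduction}

V.D.~Milman \cite{Milman} discovered that composing two strictly singular
operators on $L_p[0,1]$ always gives a compact operator. G.~Androulakis,
P.~Dodos, G.~Sirotkin and V.G.~Troitsky \cite[Theorem~4.1]{ADST} turned his
method into a general theorem. In simplified form, it says that if the weakly
null Schreier spreading sequences of a space fall into $n$ classes modulo
$\approx_\xi$, then any $n+1$ operators that are $\S_\xi$-strictly singular
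have a compact product. The full statement has four parts and is reproduced
below as Theorem~\ref{ADST}.

The only earlier proof known to us is the one in \cite{ADST}. It applies
Rosenthal's $\ell_1$ theorem \cite{R} several times; for complex scalars that
theorem is due to Dor \cite{Dor}. It also uses the spreading models of Brunel
and Sucheston \cite{BS}, a lemma comparing a sequence with its spreading
model, and an ideal property of $\S_\xi$-strictly singular operators. Ordinary
equivalence and the case $n=0$ receive additional arguments.

We keep the counting idea of \cite{Milman,ADST} and simplify in two ways.
First, the four parts are instances of one statement, Theorem~\ref{main},
whose proof has no cases and uses no property of the families $\S_\xi$.
Second, the two theories behind the original proof are replaced by two short
direct arguments. Lemma~\ref{spread} is one coloring, with no limiting norm to
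construct. Lemma~\ref{cauchy} is one diagonalization followed by a recursion.
Some form of this work has to be done: the case $n=0$ already says that every
infinite dimensional Banach space contains either $\ell_1$ or a weakly null
Schreier spreading sequence.

The statements of both lemmas are known. The coloring is that of \cite{BS},
stopped early. Lemma~\ref{cauchy} is the operator form of the Rosenthal--Dor
theorem, and producing $\ell_1$ from sign patterns is Rosenthal's idea. His
proof diagonalizes at each step of its recursion, while most later proofs use
infinite dimensional Ramsey theory; see \cite{Behrends,Gasparis}. We instead
stabilize countably many sets in advance, a familiar device in the study of
pointwise compactness (compare \cite{BFT}). Translating by a scalar and
taking differences also occurs in \cite{Gasparis}. We do it at the outset,
so that all oscillation is between $1$ and $-1$. There are then no levels or
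discs to select, and the complex case needs no separate proof.

We now fix the terminology. Spaces are real or complex, and $\L(X)$ denotes
the bounded operators on $X$. A sequence is \term{seminormalized} if its norms
are bounded and bounded away from zero. An operator is
\term{strictly singular} if it is bounded below on no infinite dimensional
subspace; such operators on $X$ form the set $\SS(X)$. It is
\term{$\ell_1$-singular} if it is bounded below on no subspace isomorphic to
$\ell_1$.

\begin{definition}
Let $\F$ be a family of finite subsets of $\N$.
\begin{enumerate}
\item For $T\in\L(X)$ we write $T\in\SS_\F(X)$ if, given $\varepsilon>0$ and a
basic sequence $(x_k)$ in $X$, one can find $F\in\F$ and a nonzero
$z\in\operatorname{span}\{x_k:k\in F\}$ with $\norm{Tz}\le\varepsilon\norm z$.
\item We write $(x_k)\approx_\F(y_k)$ if there is $K\ge1$ such that, for all
$F\in\F$ and all scalars $a_k$,
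\[
 K^{-1}\Bignorm{\sum_{k\in F}a_ky_k}\le\Bignorm{\sum_{k\in F}a_kx_k}
 \le K\Bignorm{\sum_{k\in F}a_ky_k}.
\]
\end{enumerate}
\end{definition}

When $\F$ is the Schreier family $\S_\xi$ of Alspach and Argyros \cite{AA},
$1\le\xi<\omega_1$, these are the class $\SS_\xi(X)$ of $\S_\xi$-strictly
singular operators and the relation $\approx_\xi$ of \cite{ADST}. When $\F$
consists of all finite sets, $\approx_\F$ is the usual equivalence $\approx$.
In that case $\SS(X)\subseteq\SS_\F(X)$, because an operator outside
$\SS_\F(X)$ is bounded below on the span of a basic sequence. General families
are used in \cite{Beanland}, and the family of all finite sets is treated as
a last Schreier family in \cite{SW}.

The only Schreier family whose definition we need is $\S_1$. It consists of
the empty set and the finite sets $F$ with $\#F\le\min F$. A seminormalized
basic sequence $(x_k)$ is \term{Schreier spreading} if there is $C\ge1$ with
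\[
 \Bignorm{\sum_{i=1}^m a_ix_{g_i}}\le C\Bignorm{\sum_{i=1}^m a_ix_{h_i}}
\]
for all $m$, all $\{g_1<\dots<g_m\},\{h_1<\dots<h_m\}\in\S_1$ and all scalars
$a_i$. The weakly null Schreier spreading sequences in $X$ form the set
$\SP(X)$.

The proof quotes two classical facts.
\begin{enumerate}
\item[(R)] If the $m$-element subsets of an infinite set are given finitely
many colors, then some infinite subset has all its $m$-element subsets of one
color \cite{Ramsey}.
\item[(B)] Every seminormalized weakly null sequence has a basic subsequence
\cite{BP}.
\end{enumerate}

\section{Schreier spreading and weakly Cauchy subsequences}

\begin{lemma}\label{spread}
The set $\SP(X)$ is closed under taking subsequences, and every seminormalized
weakly null sequence $(x_k)$ in $X$ has a subsequence in $\SP(X)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\{k_j:j\in F\}\in\S_1$ whenever $F\in\S_1$
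and $k_1<k_2<\cdots$. For the second, by (B) we may assume that $(x_k)$ is
basic. Then for some $c\ge1$ and all finitely supported $(a_k)$,
\[
 c^{-1}\max\abs{a_k}\le\Bignorm{\sum a_kx_k}\le c\sum\abs{a_k}.
\]
Fix $m$. For $G=\{g_1<\dots<g_m\}$, consider the function
$p_G(a)=\norm{\sum a_ix_{g_i}}$ on the unit sphere of $\ell_1^m$. These
functions are $c$-Lipschitz with values in $[\frac1{cm},c]$, so they form a
totally bounded set in the supremum norm. We can therefore give the
$m$-element sets finitely many colors so that, when $G$ and $H$ have the same
color, $\abs{p_G-p_H}\le\frac1{cm}$ and hence $p_G\le2p_H$.

By (R) there are infinite sets $M_1\supseteq M_2\supseteq\cdots$ such that all
$m$-element subsets of $M_m$ have one color. Pick $k_1<k_2<\cdots$ with
$k_m\in M_m$. If $F\in\S_1$ has $m$ elements, then $\min F\ge m$, so
$\{k_j:j\in F\}\subseteq M_m$. Thus $(x_{k_j})$ is Schreier spreading with
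$C=2$.
\end{proof}

\begin{lemma}\label{cauchy}
If $S\in\L(X)$ is $\ell_1$-singular and $\norm{w_k}\le1$ for all $k$, then
$(Sw_k)$ has a weakly Cauchy subsequence.
\end{lemma}

\begin{proof}
Suppose it has none. Consider pairs $\varphi=(f,t)$, where $f\in X^*$ and $t$
is a scalar, and put $\varphi(k)=f(Sw_k)+t$. Write $a\sim b$ for
$\abs{a-b}<\frac14$. Say that $\varphi$ \emph{oscillates} on an infinite set
$M\subseteq\N$ if each of $\varphi(k)\sim1$ and $\varphi(k)\sim-1$ holds for
infinitely many $k\in M$. On every infinite $M$ some pair oscillates. Indeed,
some sequence $(f(Sw_k))_{k\in M}$ has two distinct cluster points, and an
affine map of the scalars sends them to $\pm1$.

Call a set of pairs \emph{live} on $M$ if one of its members oscillates on
$M$. For $r\in\N$, a finite set $F$ and $\sigma\colon F\to\{-1,1\}$, define the
\emph{cell}
\[
 U(r,\sigma)=\bigl\{\varphi=(f,t):\norm f\le r,\
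 \varphi(k)\sim\sigma(k)\text{ for all }k\in F\bigr\}.
\]
List the cells as $U_1,U_2,\dots$. Starting with $M_0=\N$, choose an infinite
$M_i\subseteq M_{i-1}$ on which $U_i$ is not live, if there is one, and put
$M_i=M_{i-1}$ otherwise. Let $M$ be an infinite set with every $M\setminus M_i$
finite. Then
\begin{equation}\label{stable}
 \text{a cell that is live on $M$ is live on every infinite $N\subseteq M$.}
\end{equation}
For if $U_i$ is not live on $N$, then $N\cap M_{i-1}$ was an available choice
at step $i$, so $U_i$ is live neither on $M_i$ nor on $M$.

\textit{Claim:} If a cell $U$ is live on $M$ and $\theta=\pm1$, then
$\{\varphi\in U:\varphi(k)\sim\theta\}$ is live on $M$ for all but finitely
many $k\in M$.

Otherwise the exceptional $k$ form an infinite set $N\subseteq M$. By
\eqref{stable}, some $\varphi\in U$ oscillates on $N$, and hence on $M$. But
$\varphi(k)\sim\theta$ for some $k\in N$, and this $k$ is not exceptional. The
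Claim follows.

Fix $r$ such that $U(r,\varnothing)$ is live on $M$. Applying the Claim to
finitely many cells at each step, choose $k_1<k_2<\cdots$ in $M$ so that every
cell $U(r,\sigma)$ with $\sigma\colon\{k_1,\dots,k_m\}\to\{-1,1\}$ is live on
$M$, and in particular nonempty. Put $z_j=w_{k_{2j}}-w_{k_{2j-1}}$.

Given scalars $a_1,\dots,a_m$, choose signs $\theta_j$ with
$\abs{\sum\theta_ja_j}\ge\frac12\sum\abs{a_j}$; the signs of either the real
or the imaginary parts will do. Take $\varphi=(f,t)$ with $\norm f\le r$,
$\varphi(k_{2j})\sim\theta_j$ and $\varphi(k_{2j-1})\sim-\theta_j$ for
$j\le m$. On subtracting, $t$ cancels and we get
$\abs{f(Sz_j)-2\theta_j}<\frac12$. Hence
\[
 r\Bignorm{S\sum a_jz_j}
 \ge2\Bigabs{\sum\theta_ja_j}-\tfrac12\sum\abs{a_j}
 \ge\tfrac12\sum\abs{a_j}
 \ge\tfrac14\Bignorm{\sum a_jz_j}.
\]
So $(z_j)$ is equivalent to the unit vector basis of $\ell_1$ and $S$ is
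bounded below on its closed span, a contradiction.
\end{proof}

\section{Compact products}

Call a set $\A$ of basic sequences in $X$ \term{sufficient} if it is closed
under taking subsequences and every seminormalized weakly null sequence in
$X$ has a subsequence in $\A$. Lemma~\ref{spread} says that $\SP(X)$ is
sufficient. An empty product of operators is the identity.

\begin{theorem}\label{main}
Let $\F$ be any family of finite subsets of $\N$, and let $n\ge0$. Suppose
that a Banach space $X$ has a sufficient set $\A$ with at most $n$ classes
modulo $\approx_\F$. If $T_1,\dots,T_n\in\SS_\F(X)$ and $S\in\L(X)$ is
$\ell_1$-singular, then $T_n\cdots T_1S$ is compact.
\end{theorem}

\begin{proof}
Put $A_j=T_j\cdots T_1S$ for $0\le j\le n$, and suppose that $A_n$ is not
compact. Then there are $\delta>0$ and a sequence $(w_k)$ in the unit ball with
$\norm{A_nw_k-A_nw_l}\ge\delta$ for $k\ne l$. By Lemma~\ref{cauchy} we may
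assume that $(Sw_k)$ is weakly Cauchy. Let $d_k=w_{k+1}-w_k$. Each of the $n+1$
sequences $(A_jd_k)_k$ is weakly null, being the image of $(Sd_k)$ under an
operator. Each is seminormalized, since an operator maps it to $(A_nd_k)$.
Passing to a subsequence of $(d_k)$ once for each $j$, we put all of them
in~$\A$.

There are at most $n$ classes, so $n\ge1$ and
$(A_id_k)\approx_\F(A_jd_k)$, with some constant $K$, for some $i<j$. Write
$A_j=BT_{i+1}A_i$, where $B=T_j\cdots T_{i+2}$. For every $F\in\F$ and every
$z=\sum_{k\in F}a_kA_id_k$ we get
\[
 \norm z\le K\norm{BT_{i+1}z}\le K\norm B\,\norm{T_{i+1}z}.
\]
Since $(A_id_k)_k$ is basic, this contradicts $T_{i+1}\in\SS_\F(X)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{ADST}}]\label{ADST}
Let $X$ be a Banach space, $1\le\xi<\omega_1$ and $n\ge0$.
\begin{enumerate}
\item Suppose that $\SP(X)$ has $n$ classes modulo $\approx_\xi$, and let
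$T_1,\dots,T_n\in\SS_\xi(X)$. Then $T_n\cdots T_1S$ is compact for every
$S\in\SS(X)$. If $X$ contains no copy of $\ell_1$, then $T_n\cdots T_1$ is
compact.
\item Suppose that $\SP(X)$ has $n$ classes modulo $\approx$, and let
$T_1,\dots,T_{n+1}\in\SS(X)$. Then $T_{n+1}\cdots T_1$ is compact. If $X$
contains no copy of $\ell_1$, then $T_n\cdots T_1$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} with $\A=\SP(X)$. For (1) take $\F=\S_\xi$, and for
(2) take the family of all finite sets. In the first assertion of each part,
the rightmost factor is strictly singular, hence $\ell_1$-singular. In the
second, the identity is $\ell_1$-singular and serves as $S$.
\end{proof}

\section{An application of Theorem~\ref{main}}

The proof is now complete. In this section we show that the freedom to choose
$\A$ is useful.

Let $2<p<\infty$. By Kadec and Pe\l czy\'nski \cite{KP}, every seminormalized
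weakly null sequence in $L_p[0,1]$ has a subsequence equivalent to the unit
vector basis of $\ell_2$ or of $\ell_p$. The sequences equivalent to one of
these two bases thus form a sufficient set with two classes. As $L_p[0,1]$ is
reflexive, Theorem~\ref{main} with $S$ the identity gives Milman's theorem for
these $p$.

In \cite[Section 5.1]{ADST} the same conclusion is drawn from the assertion
that the whole set $\SP(L_p[0,1])$ has two classes modulo $\approx$. Since
$L_p[0,1]$ contains both $\ell_p$ and $\ell_2$, the next example shows that
there are at least three. It is an instance of the construction of Dilworth,
Kalton and Kutzarova \cite{DKK}.

\begin{example}
\textit{Hilbert space contains a weakly null Schreier spreading sequence that
is not unconditional.}

Let $(v_j)_{j\ge0}$ be a normalized conditional basis of $\ell_2$
\cite{Babenko}, with basis constant $\kappa$. Put
$I_j=[2^j,2^{j+1})\cap\N$ and $u_j=2^{-j/2}\sum_{k\in I_j}e_k$. In
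$\ell_2\oplus_2\ell_2$, set
\[
 x_k=\bigl(e_k-2^{-j/2}u_j,\ 2^{-j/2}v_j\bigr)\qquad(k\in I_j).
\]
For finitely supported $a=(a_k)$, let $a^j$ be its restriction to $I_j$, and
let $b_j=\langle a,u_j\rangle$ and $x=\sum a_kx_k$. Then
\[
 \norm x^2=\sum_j\bigl(\norm{a^j}_2^2-\abs{b_j}^2\bigr)
 +\Bignorm{\sum_jb_jv_j}^2 .
\]
So $(x_k)_{k\in I_j}$ is orthonormal and $\norm{a^j}_2\le2\kappa\norm x$.
Splitting a partial sum of $x$ into complete blocks and part of one block
bounds its norm by $3\kappa\norm x$. Hence $(x_k)$ is basic. It is weakly null
because $\norm{x_k-(e_k,0)}\to0$.

If $a$ is supported on $F\in\S_1$ and $\min F\in I_m$, then
$\abs{b_j}^2\le2^{m+1-j}\norm{a^j}_2^2$. This gives
$\sum\abs{b_j}\le2\norm a_2$, and also
$\abs{b_j}^2\le\frac12\norm{a^j}_2^2$ for $j\ge m+2$. Therefore
\[
 (2+8\kappa^2)^{-1}\norm a_2^2\le\norm x^2\le5\norm a_2^2,
\]
and $(x_k)$ is Schreier spreading. It is not unconditional, since its block
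sequence $2^{-j/2}\sum_{k\in I_j}x_k=(0,v_j)$ is conditional.
\end{example}

\end{document}
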